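# Well-separated lattice points near a circle are independent: a proof of the Lester–Wigman conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Order by angle the lattice points within a fixed distance of a circle of large radius. We prove that the radial positions of any fixed number of these points become independent as the gaps between their indices grow. There is no restriction on how slowly or quickly the gaps grow: the fourfold symmetry of the lattice is the only obstruction. In particular, we prove the Vanishing Correlation Conjecture of Lester and Wigman, with a rate, and their stronger conjecture on joint distributions.

## 1. Introduction

Hardy conjectured that the disc of radius $R$ contains $\pi R^2+O(R^{1/2+o(1)})$ lattice points. A folklore heuristic for this says that the lattice points near the boundary fall inside or outside the disc like independent coin tosses. This is false for neighbouring points. Lester and Wigman [LW] asked whether it holds for points that are far apart.

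Fix $w>0$. Put $I=(-w/2,w/2)$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$, and identify $\mathbb R^2$ with $\mathbb C$. Let $K=K(R)$ be the number of $\lambda\in\mathbb Z^2$ with $|\lambda|-R\in I$. List these points periodically, in order of argument:
$$\lambda_j=(R+r_j)e^{i\theta_j},\qquad \theta_j\le\theta_{j+1},\qquad \theta_{j+K}=\theta_j+2\pi\qquad(j\in\mathbb Z).$$
Ties involve only $O(1)$ points, and we break them by modulus. Rotation by $\pi/2$ gives $r_{j+K/4}=r_j$.

Lester and Wigman take $w=\sqrt2$. They study the area $A_R(\lambda)$ of the part of $\lambda+[-\frac12,\frac12]^2$ that lies inside the disc. One has
$$A_R(\lambda_j)=A_\infty(r_j,\theta_j)+O(1/R),\tag{1}$$
where $A_\infty(r,\theta)$ is the area of $\{(x,y)\in[-\frac12,\frac12]^2: r+x\cos\theta+y\sin\theta\le0\}$ [LW, §4]. They prove that
$$\mathcal C_k=\lim_{R\to\infty}\frac1K\sum_{j=1}^K\Big(A_R(\lambda_j)A_R(\lambda_{j+k})-\frac14\Big)$$
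exists, and they make two conjectures.

* **Vanishing Correlation Conjecture** [LW, Conjecture 1.3]. $\mathcal C_k\to0$ as $k\to\infty$.
* **Joint distribution conjecture** [LW, Conjecture 2.3]. As $R\to\infty$ and then $k\to\infty$, the pair $(A_R(\lambda_j),A_R(\lambda_{j+k}))$ converges in distribution to $(A_\infty(r,\theta),A_\infty(r',\theta))$, where $r,r',\theta$ are independent and uniform.

They also raise the case $k\asymp R$ [LW, §3.5].

### Previous results

Lester and Wigman obtain the conjectured limit after an extra average over $M\le k\le M+L$, where $M\to\infty$ and $M^{1/2+o(1)}\le L\le M\le R^{1/10-o(1)}$. They also prove an analogue for pairs at a prescribed *angular* distance of order $k/R$, where $k\to\infty$ and $k\le R^{1/2-o(1)}$.

Bordignon and Kurlberg [BK] prove that the area correlation vanishes, for $k\to\infty$ with $k=O(R^{1-\varepsilon})$, for a different sequence: the unit squares that actually meet the circle. In that sequence the difference of two indices within a quadrant is an $\ell^1$ distance. They remark that the additional points of [LW] reshuffle the ordering in a way that appears difficult to exploit.

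To our knowledge both conjectures have remained open, and nothing was known about the independence of three or more points.

### New results

**Theorem 1.** *Fix $w>0$ and $d\ge2$. Let $R\to\infty$ along any sequence, and let $k_1,\dots,k_d$ be integers, depending on $R$, such that*
$$\operatorname{dist}\Big(k_s-k_{s'},\ \frac K4\mathbb Z\Big)\to\infty\qquad(s\ne s').\tag{2}$$
*Choose $j$ uniformly from $\{1,\dots,K\}$. Then $(\theta_j,r_{j+k_1},\dots,r_{j+k_d})$ converges in distribution to the uniform probability measure on $\mathbb T\times I^d$.*

In particular, each of the $2^d$ ways for $\lambda_{j+k_1},\dots,\lambda_{j+k_d}$ to lie inside or outside the circle has frequency $2^{-d}+o(1)$. No average over the radius or the gaps is taken.

Condition (2) is necessary. If a gap is constant modulo $K/4$, then in the limit one radial coordinate is a function of another and of the angle (see §6).

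For two points we also obtain a rate. A *test function* will mean a real 1-Lipschitz function bounded by 1 in absolute value.

**Theorem 2.** *Let $f,g$ be test functions on $I\times\mathbb T$ with $\int_Ig(r,\theta)\,dr=0$ for every $\theta$. For $2\le k\le K/8$,*
$$\frac1K\sum_{j=1}^Kf(r_j,\theta_j)\,g(r_{j+k},\theta_{j+k})\ll_w(\log k)^{-1/8}+\big(\log(K/k)\big)^{-1/24}.$$

**Corollary 3.** *Both Lester–Wigman conjectures hold, and $\mathcal C_k\ll(\log k)^{-1/8}$. More generally, suppose that $2\pi k/K\to t$ and $\operatorname{dist}(k,\frac K4\mathbb Z)\to\infty$. Then $(A_R(\lambda_j),A_R(\lambda_{j+k}))$ converges in distribution to $(A_\infty(r,\theta),A_\infty(r',\theta+t))$.*

*Proof.* The function $A_\infty$ is Lipschitz, and $A_\infty-\frac12$ is odd in $r$. The distributional statements follow from (1) and Theorem 1; the iterated limit is covered because $k$ may grow arbitrarily slowly. For the rate, apply Theorem 2 to constant multiples of $A_\infty$ and $A_\infty-\frac12$, and let $R\to\infty$. ∎

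These results do not give a new bound for the error term in the circle problem.

### Method

Near a rational direction, the sequence $(r_j)$ is nearly periodic on long stretches, with period either $m$ or $m+1$. Suppose $j$ runs through a stretch of period $m+1$ while $j+k$ runs through one of period $m$. The two stretches then slide past each other like the scales of a vernier, and their correlation is small. Using many rational directions, we cover almost all indices by such stretches (§4). Thus the reshuffling noted in [BK] is the source of the independence.

Curvature limits this argument, and we use it directly only for $k\le R^{0.35}$. For larger $k=o(R)$, the Cauchy–Schwarz inequality replaces $k$ by shorter gaps (§5). For $k\asymp R$, we show that the interval exchanges describing the two parts of the circle are disjoint (§6). A theorem of Host then takes us from pairs to $d$-tuples (§7).

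Approximations with two consecutive periods go back to Katok and Stepin [KS]. Proving disjointness by comparing weak limits of powers is a classical technique; see for example [Ch, ALR].

## 2. Counting along rows

Implied constants may depend on $w$, and $R$ is large. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $\mu$ for normalized Lebesgue measure on $I$. Put
$$\langle z,z'\rangle=\operatorname{Re}(\bar zz'),\qquad\det(z,z')=\operatorname{Im}(\bar zz'),\qquad\beta_u(\theta)=\det(u,e^{i\theta})=|u|\sin(\theta-\arg u).$$
Unless stated otherwise, test functions are defined on $I$.

An arc of length $\ell/R$ contains $O(1+\ell)$ of the $\theta_j$. Hence the arcs $[\theta_j-1/R,\theta_j+1/R]$ have bounded overlap, which gives the following.

**Transfer principle.** *If $G\subset\mathbb T$ has complement of measure $\sigma$, then for all but $O(\sigma R)$ indices $j$ modulo $K$ there is a point of $G$ within $1/R$ of $\theta_j$.*

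Let $u=qe^{i\phi}\in\mathbb Z^2$ be primitive. The lattice lies on the *rows* $\langle u,z\rangle=n$, $n\in\mathbb Z$. Adjacent rows are $1/q$ apart, and consecutive lattice points on a row differ by $iu$. The next lemma is a form of the Denjoy–Koksma inequality.

**Lemma 4.** *If an arc $J\subset[\phi-8q^{-2},\phi+8q^{-2}]$ has length $q/R$, then every test function $f$ satisfies*
$$\sum_{\theta_j\in J}f(r_j)=wq\,\mu(f)+O(1).$$

*Proof.* We may assume that $q$ is large. Write $z=(x+iy)e^{i\phi}$. For a suitable $y_0$, the sector $\{|z|-R\in I,\ \arg z\in J\}$ differs from
$$\{|z|-R\in I,\ x>0,\ y_0\le y<y_0+q\}$$
by two sets of bounded diameter.

Each row $x=n/q$ has exactly one lattice point with $y_0\le y<y_0+q$. In this range $|y|\ll R/q^2$, so near the sector $|z|-R=x-x_0+O(1/q)$ for a constant $x_0$. Up to $O(1)$, the sum is therefore the sum of $f$ over the points $n/q-x_0\in I$. This equals $q\int_If+O(1)$. ∎

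For $P\ge1$, let $\mathcal D(P)$ be the set of $\theta$ with $|\beta_u(\theta)|\ge P^{-1}|u|^{-1.01}$ for all nonzero $u\in\mathbb Z^2$. Its complement has measure $\ll\sum_uP^{-1}|u|^{-2.01}\ll1/P$.

**Lemma 5.** *Let $\theta\in\mathcal D(P)$ and let $f$ be a test function.*

*(a) If an arc $J\subset[\theta-R^{-0.64},\theta+R^{-0.64}]$ has length $\ell/R$, then*
$$\sum_{\theta_j\in J}f(r_j)=w\ell\,\mu(f)+O\big(P(1+\ell)^{1/8}\big).$$

*(b) If $P\le R^{0.1}$, $R|\theta_j-\theta|\le R^{0.355}$ and $P^2\le n\le R^{0.355}$, then*
$$R(\theta_{j+n}-\theta_j)=\frac nw+O(Pn^{1/8}),\qquad\sum_{0\le l<n}f(r_{j+l})=n\mu(f)+O(Pn^{1/8}).$$

*Proof.* (a) Let $\Delta(\ell)$ be the supremum of the error over such arcs of length at most $\ell/R$. Let $1\le Q\le R^{0.32}$. By Minkowski's theorem there is a primitive $u$ with $0\le\langle u,e^{i\theta}\rangle\le Q$ and $|\beta_u(\theta)|\le1/Q$. Its length satisfies $q\le2Q$, and $\theta\in\mathcal D(P)$ gives $Q/q\ll PQ^{0.01}$.

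The whole window lies within $8q^{-2}$ of $\arg u$. Removing arcs of length $q/R$ and using Lemma 4, we get
$$\Delta(4Q)\le\Delta(2Q)+O(PQ^{0.01}).$$
Thus $\Delta(\ell)\ll P(1+\ell)^{0.01}$ for $\ell\le R^{0.32}$. For $R^{0.32}\le\ell\le2R^{0.36}$, subdivision gives $\Delta(\ell)\ll P\ell R^{-0.3168}\ll P\ell^{1/8}$.

(b) By (a) with $f=1$, the angle $\theta_{j+n}$ lies in the window, and $\ell=R(\theta_{j+n}-\theta_j)$ satisfies $n=w\ell+O(P(1+\ell)^{1/8})$. Since $P\le n^{1/2}$, this forces $\ell\ll n$. Both claims now follow from (a). ∎

Almost every $\theta$ lies in some $\mathcal D(P)$. Integrating (a) over $\theta$, with $\ell=R^{1/4}$, recovers the known facts that $K\sim2\pi wR$ and that $(r_j,\theta_j)$ equidistributes in $I\times\mathbb T$. In particular, uniformly in $j$ and $k$,
$$\theta_{j+k}-\theta_j=2\pi k/K+o(1).\tag{3}$$

We now describe the periodic stretches. For a primitive $u=qe^{i\phi}$, with $q$ large in terms of $w$, put
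$$\psi_u^\pm(\vartheta)=(R\pm w/2)\,q\cos(\vartheta-\phi).$$
A *$u$-cell* is an interval $J\subset[\phi-q^{-2},\phi+q^{-2}]$ on which neither $\psi_u^+$ nor $\psi_u^-$ takes an integer value. The integer $m=\lfloor\psi_u^+\rfloor-\lfloor\psi_u^-\rfloor=wq+O(1)$ is constant on $J$. We call it the *period* of $J$.

**Lemma 6.** *Let $J$ be a $u$-cell of period $m$. If $n\ge0$ and $\theta_j,\theta_{j+nm}\in J$, then*
$$\lambda_{j+nm}=\lambda_j+n\,iu,\qquad r_{j+nm}=r_j+O(1/q).$$

*Proof.* A point $z$ of argument $\vartheta\in J$ lies in the annulus exactly when $\psi_u^-(\vartheta)<\langle u,z\rangle<\psi_u^+(\vartheta)$. So the $\lambda_l$ with $\theta_l\in J$ are precisely the lattice points with argument in $J$ on $m$ fixed rows.

Put $v=iu$, and suppose that $\lambda$ and $\lambda+v$ are two of these points. Consider another of the $m$ rows, say $\lambda'+\mathbb Rv$ with $\lambda'\in\mathbb Z^2$. For $0\le x\le1$, the ray through $\lambda+xv$ meets this row at $\lambda'+y(x)v$, where $y$ is continuous and increasing.

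Suppose that $y(x)-x$ is an integer. Then these two points of the ray differ by a nonzero lattice vector $z$ with $|z|<w$, and $|\det(u,z)|\le qw\cdot q^{-2}<1$. So $z$ is a multiple of $u$, which is impossible since $q>w$.

Hence $y(0)$ and $y(1)-1$ lie strictly between the same two consecutive integers. Each other row therefore contributes exactly one point between $\lambda$ and $\lambda+v$, with no ties. The indices of $\lambda$ and $\lambda+v$ thus differ by $m$.

Now let $\theta_j,\theta_{j+m}\in J$. Two of $\lambda_j,\dots,\lambda_{j+m}$ lie on the same row, so some two of them differ by $v$. By the previous paragraph these are $\lambda_j$ and $\lambda_{j+m}$. Iterating proves the first claim.

For the second, note that
$$r_l+\frac w2=\frac{\langle u,\lambda_l\rangle-\psi_u^-(\theta_l)}{q}+O(q^{-4})\qquad(\theta_l\in J),$$
and that $\psi_u^-$ varies by at most 1 on $J$. ∎

## 3. A supply of rational directions

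Throughout, $\varepsilon$ is a small parameter and
$$\eta=\varepsilon^5.$$
Implied constants never depend on $\varepsilon$. An *approximant* of $\theta$ is a primitive $u\in\mathbb Z^2$ with
$$\eta\le|u|^2\,|\theta-\arg u|\le2\eta.$$
For a given $u$, these angles $\theta$ form two arcs of length $\eta/|u|^2$, on which $|\beta_u(\theta)|\asymp\eta/|u|$.

**Lemma 7.** *Fix $0<\kappa_1<\kappa_2$. Let $Z$ be large, let $\varepsilon=(\log Z)^{-1/8}$, and let $\Lambda\subset\mathbb Z^2$ be a set containing no basis of $\mathbb Z^2$. Outside a set of measure $O(\varepsilon)$, every $\theta$ lies in $\mathcal D(1/\varepsilon)$ and has at least $c\varepsilon^{-3}$ approximants $u$ with*
$$Z^{\kappa_1}\le|u|\le Z^{\kappa_2},\qquad u\notin\Lambda,\qquad\big\|w|u|\big\|\ge\varepsilon.$$
*The constant $c>0$ and the implied constant depend only on $w,\kappa_1,\kappa_2$.*

*Proof.* Note that $\eta\log Z=\varepsilon^{-3}$. By symmetry we may take $\tan\theta\in(0,1)$, and we regard $\tan\theta$ as a uniform random variable. Let $a_n$ be its partial quotients and $y_n/x_n$ its convergents, and put $u_n=x_n+iy_n$. We use the following standard facts [Kh].

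* The vectors $u_n,u_{n+1}$ form a basis, and $|u_n|\le|u_{n+1}|\le(a_{n+1}+1)|u_n|$.
* One has $|\beta_{u_n}(\theta)|\ll1/|u_{n+1}|$ and $|u_n|^2|\theta-\arg u_n|=\dfrac{1+O(|u_n|^{-2})}{a_{n+1}+O(1)}$.
* Uniformly, $\mathbb P(a_{n+1}=a\mid a_1,\dots,a_n)\asymp a^{-2}$. Hence the same holds when $n$ is a stopping time.

Let $\kappa=(\kappa_1+\kappa_2)/2$, and let $n_*$ be the first $n$ with $|u_n|\ge Z^{\kappa_1}$. If $|u_{n_*}|>Z^\kappa$, then some nonzero $u$ with $|u|<Z^{\kappa_1}$ has $|\beta_u(\theta)|\ll Z^{-\kappa}$. This has probability $O(Z^{\kappa_1-\kappa})$.

Next, $\mathbb E\big[(|u_{n_*+2M}|/|u_{n_*}|)^{1/2}\big]\le C^M$ for an absolute constant $C$. Take $M=\lfloor c_1\log Z\rfloor$ with $c_1$ small. By Markov's inequality, $|u_{n_*+2M}|\le Z^{\kappa_2}$ outside an event of probability $O(Z^{-c_2})$, for some $c_2>0$.

For $0\le s<M$, let $n_s$ be the first $n\in\{n_*+2s,\,n_*+2s+1\}$ with $u_n\notin\Lambda$. These are strictly increasing stopping times. Given the digits up to time $n_s$, the event
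$$0.6/\eta\le a_{n_s+1}\le0.9/\eta$$
has conditional probability $\asymp\eta$, and it makes $u_{n_s}$ an approximant. The indicators of these events minus their conditional probabilities are martingale differences, with total variance $O(\eta M)$. By Chebyshev's inequality, at least $2c\varepsilon^{-3}$ of the events occur, except with probability $O(\varepsilon^3)$.

Finally, let $Q\ge Z^{\kappa_1}$. The lattice points with $Q\le|u|\le2Q$ and $\|w|u|\|<\varepsilon$ lie in $O(Q)$ annuli of width $2\varepsilon/w$. By the classical error term $O(Q^{2/3})$ in the circle problem, there are $O(\varepsilon Q^2+Q^{5/3})=O(\varepsilon Q^2)$ of them. So the expected number of approximants in our range with $\|w|u|\|<\varepsilon$ is $O(\varepsilon\eta\log Z)=O(\varepsilon^{-2})$. Their number exceeds $c\varepsilon^{-3}$ with probability $O(\varepsilon)$. ∎

Until §6 we take $\Lambda=\emptyset$.

## 4. The vernier estimate

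The main estimate is deterministic.

**Proposition 8.** *Let $\varepsilon$ be sufficiently small in terms of $w$, and let $\theta\in\mathcal D(1/\varepsilon)$. Let $1\le h\le L\le R^{0.35}$ be integers. Suppose that $|\theta_{j_0}-\theta|\le L/R$, and let $B\subset[j_0,j_0+L]$ be an interval of integers. Assume that $\theta$ has at least $\varepsilon^{-2}$ approximants $u$ satisfying*
$$\big\|w|u|\big\|\ge\varepsilon,\qquad\big\|h\beta_u(\theta)/w\big\|\ge\varepsilon,\qquad|u|\ge\varepsilon^{-1}h^{1/8},\tag{4}$$
$$|u|\le\eta^2|B|,\qquad|u|L^2\le\varepsilon^2R.\tag{5}$$
*Then, for all test functions $f,g$ with $\mu(g)=0$,*
$$\sum_{j\in B}f(r_j)g(r_{j+h})\ll\varepsilon|B|.$$

*Proof.* Put $P=1/\varepsilon$. The hypotheses give $P^{11}\le|B|\le2R^{0.35}$, so $R$ is large and $P\le R^{0.1}$. They also give $h\ge\varepsilon w/|\beta_u(\theta)|\ge P^2$.

Describe angles by the coordinate $x=R(\vartheta-\theta)$, and put $x_j=R(\theta_j-\theta)$. Every index used below is $j_0+O(L)$, so it has $|x_j|\ll L$ and Lemma 5(b) applies to it. Up to $O(1)$ terms, our sum is over those $j$ for which $x_j$ lies in an interval $\Omega$ of length $|\Omega|\asymp|B|$.

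**Step 1: one approximant.** Fix one of the vectors $u$, and write
$$q=|u|,\qquad\beta=\beta_u(\theta),\qquad p=1/|\beta|\asymp q/\eta,\qquad m=\lfloor wq\rfloor.$$
We will construct a family of intervals of length $\varepsilon p/3$, repeating with period $p$, such that every member $E\subset\Omega$ satisfies
$$\sum_{x_j\in E}f(r_j)g(r_{j+h})\ll\varepsilon|E|.\tag{6}$$

Let $|x|\ll L$. By (5) we have $q\le L$ and $q^2L/R\le\varepsilon^2$, so the angle $\theta+x/R$ lies within $q^{-2}$ of $\arg u$. Taylor's formula and (5) give
$$\psi_u^-=y_0-\beta x+O(\varepsilon^2),\qquad\psi_u^+=y_0+wq-\beta x+O(\varepsilon^2),\tag{7}$$
where $y_0=\psi_u^-(\theta)$.

The function $\rho(y)=\lfloor y+wq\rfloor-\lfloor y\rfloor$ on $\mathbb R/\mathbb Z$ equals $m+1$ on an arc of length $\{wq\}$, and equals $m$ elsewhere. It jumps exactly where $y$ or $y+wq$ is an integer.

For $0<\alpha,\gamma<1$, the part of the arc $[0,\alpha)$ outside its translate by $\gamma$ contains the interval from $\max(0,\alpha+\gamma-1)$ to $\min(\alpha,\gamma)$. That interval has length $\min(\|\alpha\|,\|\gamma\|)$. By (4), there is therefore an open arc $A$ of length $\varepsilon$ with
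$$\rho(y)=m+1,\qquad\rho(y-\beta h/w)=m\qquad(y\in A).$$

Our family consists of the components of the set of $x$ for which $y_0-\beta x$ lies in the middle third of $A$. Let $E\subset\Omega$ be one of them, and let $E^+$ be its $\varepsilon p/6$-neighbourhood. By (7), $E^+$ is a $u$-cell of period $m+1$, and $E^++h/w$ is a $u$-cell of period $m$.

Put $N=\lceil\varepsilon^{-3}\rceil$, so that $Nq\ll\varepsilon^2p$. By Lemma 5(b) and (4), for $x_j\in E$ and $0\le l\le N(m+1)$,
$$x_{j+l}=x_j+O(Nq)\in E^+,\qquad x_{j+h+l}=x_j+h/w+O(Nq)\in E^++h/w.$$
Apply Lemma 6 in both cells, noting that $1/q\le\varepsilon$. For $0\le n<N$ we obtain
$$r_{j+n(m+1)}=r_j+O(\varepsilon),\qquad r_{j+h+n(m+1)}=r_{j+h+n}+O(\varepsilon).$$

Replacing $j$ by $j+n(m+1)$ in the summand of (6) changes the sum by $O(Nq)=O(\varepsilon|E|)$. Averaging over $n$ gives
$$\sum_{x_j\in E}f(r_j)g(r_{j+h})=\sum_{x_j\in E}f(r_j)\,\frac1N\sum_{0\le n<N}g(r_{j+h+n})+O(\varepsilon|E|).$$
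The inner average is $O(PN^{-7/8})=O(\varepsilon)$ by Lemma 5(b). This proves (6).

**Step 2: covering $\Omega$.** Distinct approximants $u,u'$ of lengths $q\le q'$ satisfy
$$1\le|\det(u,u')|\le4\eta q'/q.$$
Take $S=\lceil\varepsilon^{-2}\rceil$ of the given approximants, in order of increasing length. The corresponding periods satisfy $p_s\ll\eta p_{s+1}$, and $p_S\ll\eta|\Omega|$ by (5).

Start with $\Omega$. For $s=S,S-1,\dots,1$, remove every interval of the $s$-th family that lies entirely in what remains. Let $V_s$ be the measure remaining just before stage $s$, and let $V_0$ be the final measure.

Just before stage $s$, the remaining set consists of
$$O\Big(1+\sum_{s'>s}|\Omega|/p_{s'}\Big)=O(\eta|\Omega|/p_s)$$
intervals. An interval of length $\ell$ contains at least $\ell/p_s-2$ members of the $s$-th family. Therefore
$$V_{s-1}\le(1-\varepsilon/3)V_s+O(\varepsilon\eta|\Omega|),$$
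and so $V_0\ll(e^{-1/(3\varepsilon)}+\eta)|\Omega|\ll\varepsilon|\Omega|$.

The final remainder has $O(|\Omega|/p_1)=O(\varepsilon|\Omega|)$ components, so it contains $O(\varepsilon|\Omega|)$ of the $x_j$. The removed intervals are disjoint, and (6) applies to each of them. ∎

## 5. Proof of Theorem 2

We may assume that $k$ and $K/k$ are large. We will choose $L\le R^{0.35}$ and $\sigma$ so that, for all but $O(\sigma R)$ indices $j_0$ modulo $K$,
$$\sum_{j_0\le j<j_0+L}f(r_j)g(r_{j+k})\ll\sigma L\tag{8}$$
holds simultaneously for all test functions $f,g$ on $I$ with $\mu(g)=0$.

This suffices. For functions on $I\times\mathbb T$, freeze the two angles at $\theta_{j_0}$ and $\theta_{j_0+k}$ on each block, and average over $j_0$. Since $\sum_{j_0=1}^K(\theta_{j_0+L}-\theta_{j_0})=2\pi L$, the expression in Theorem 2 is then $O(\sigma+L/K)$.

### 5.1. The range $k\le R^{0.35}$

Apply Lemma 7 with $Z=k$ and $(\kappa_1,\kappa_2)=(\frac14,\frac12)$, so that $\varepsilon=(\log k)^{-1/8}$.

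Let $u$ be primitive of length $q\in[k^{1/4},k^{1/2}]$. On each of the two arcs where $u$ is an approximant, $k\beta_u(\theta)/w$ is monotone with derivative $\asymp kq$. Its variation there is $\asymp k\eta/q\ge1$. Thus $\|k\beta_u(\theta)/w\|<\varepsilon$ on a subset of measure $O(\varepsilon\eta/q^2)$.

Summing over $u$, the number of such approximants has integral $O(\varepsilon\eta\log k)=O(\varepsilon^{-2})$. By Markov's inequality and Lemma 7, every $\theta$ outside a set of measure $O(\varepsilon)$ lies in $\mathcal D(1/\varepsilon)$ and has at least $\frac c2\varepsilon^{-3}\ge\varepsilon^{-2}$ approximants in this range that satisfy (4) with $h=k$.

Take $L=|B|=k$. Then (5) holds, since $q\le k^{1/2}$ and $qL^2\le R^{0.875}$. Proposition 8 and the transfer principle give (8) with $\sigma=(\log k)^{-1/8}$.

### 5.2. The range $k>R^{0.35}$

Put
$$t=\frac k{wR},\qquad Z=t^{-1/2000},\qquad\varepsilon=(\log Z)^{-1/8},\qquad N=\lceil\varepsilon^{-2/3}\rceil,\qquad L=\lfloor Z^{1005}\rfloor.$$
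Then $Z$ is large and $Z^{2000}\ll R^{0.65}$, so $L^3\ll R^{0.98}$. Call a vector *short* if its length lies in $[Z^{998},Z^{999}]$, and *long* if its length lies in $[Z^{1003},Z^{1004}]$.

**Step 1: locating the second block.** Let $\mathcal N(\theta,\ell)$ count the $\theta_j$ in $[\theta,\theta+\ell/R)$. For $R^{1/3}\le\ell\le2R^{1/3}$, use Lemma 5(a) on $\mathcal D(R^{0.1})$ and the trivial bound elsewhere. This gives
$$\int_{\mathbb T}|\mathcal N(\theta,\ell)-w\ell|\,d\theta\ll\ell R^{-0.1}.$$
By subdivision, the same bound holds for all $\ell\ge R^{1/3}$. Apply Markov's inequality at the two lengths given by $w\ell=k(1\pm2R^{-0.05})$, and then the transfer principle. For all but $O(R^{0.95})$ indices $j_0$ we get
$$\theta_{j_0+k}-\theta_{j_0}=t+O(tR^{-0.05}).\tag{9}$$

**Step 2: choosing a period for the first block.** Let $Y=c\varepsilon^{-3}$, where $c$ is valid in Lemma 7 for both the short and the long range. A *bad triple* for $\theta$ is a triple $(n,u,b)$ in which $1\le n\le N$, $u$ is short and primitive, $b$ is a long approximant of $\theta$, and
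$$|\theta-\arg u|\le3\eta|u|^{-2},\qquad\|n\det(u,e^{it}b)\|<2\varepsilon.$$
We claim that the number of bad triples has integral $O(N\varepsilon Y^2)$ over $\theta$.

Fix $n$, a vector $u$ of length $q$, and a dyadic range $H\le|b|<2H$. Any relevant $b$ has $|\det(u,b)|\le8\eta H/q$. It therefore lies in one of $O(\eta H/q)$ progressions $b_0+lu$, each with $O(H/q)$ terms.

Along such a progression, $n\det(u,e^{it}b)$ advances in steps of $\alpha=nq^2\sin t$. We have $\alpha\le NZ^{-2}\le\varepsilon$ and $\alpha H/q\gg Z$. So the number of terms within $2\varepsilon$ of an integer is
$$\ll(\alpha H/q+1)(\varepsilon/\alpha+1)\ll\varepsilon H/q.$$
Each $b$ is an approximant on a set of measure $O(\eta/H^2)$, so the contribution to the integral is $O(\varepsilon\eta^2/q^2)$. Summing over $n$, $u$ and $H$ gives $O(N\varepsilon\eta^2\log^2Z)$, as claimed.

Now combine this claim with Markov's inequality, Lemma 7, (9) and the transfer principle. For all but $O(N\varepsilon R)$ indices $j_0$, there are $\theta,\theta'\in\mathcal D(1/\varepsilon)$, within $1/R$ of $\theta_{j_0}$ and $\theta_{j_0+k}$ respectively, with these properties:

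* $\theta'=\theta+t+O(tR^{-0.05})$;
* $\theta$ has at least $Y$ long approximants and at most $Y^2/2$ bad triples;
* $\theta'$ has at least $Y$ short approximants $u$ with $\|w|u|\|\ge\varepsilon$.

Fix such a $j_0$. Choose a long approximant $b$ of $\theta$ that belongs to at most $Y/2$ bad triples. Every short approximant $u$ of $\theta'$ satisfies $|\theta-\arg u|\le3\eta|u|^{-2}$, because $t|u|^2\le Z^{-2}$. Hence at least $Y/2\ge\varepsilon^{-2}$ of the vectors in the third item satisfy
$$\|n\det(u,e^{it}b)\|\ge2\varepsilon\qquad(1\le n\le N).$$

We have $\theta'=\arg b+t+O(|b|^{-2}+tR^{-0.05})$. So if $m=w|b|+O(1)$ and $1\le n\le N$, then
$$\frac{nm}w\beta_u(\theta')-n\det(u,e^{it}b)\ll N\Big(\frac1{|u|}+\frac{|u|}{|b|}+|u||b|\,tR^{-0.05}\Big)\ll\frac NZ.$$
These approximants of $\theta'$ therefore satisfy (4) for every $h=nm$ with $1\le n\le N$.

**Step 3: Cauchy–Schwarz.** The angles $\theta_j$ with $j_0\le j\le j_0+2L$ lie in an arc of length $O(L/R)$ about $\theta$. Since $L^3\ll R^{0.98}$, we have $|\vartheta-\arg b|\asymp\eta|b|^{-2}$ throughout this arc. The functions $\psi_b^\pm$ are thus monotone there and vary by $O(\eta L/|b|)$. So $O(\eta L/|b|)$ points cut the arc into $b$-cells.

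Cut $[j_0,j_0+L)$ into intervals $B$ of $L_1=\lceil\varepsilon^{-2}|b|\rceil$ integers. Discard the incomplete last interval. Discard also every $B$ for which the angles indexed by $B\cup(B+L_1)$ do not lie in a single cell. This loses $O(\varepsilon^3L)$ indices.

For a remaining $B$, let $m=w|b|+O(1)$ be the period of its cell. Then $Nm\le\varepsilon L_1$. Shifting $j$ by $nm$ and using Lemma 6, we find
$$\sum_{j\in B}f(r_j)g(r_{j+k})=\sum_{j\in B}f(r_j)\,\frac1N\sum_{0\le n<N}g(r_{j+k+nm})+O(\varepsilon|B|).$$
By Cauchy–Schwarz, the square of the main term is at most
$$\frac{|B|}{N^2}\sum_{0\le n,n'<N}\ \sum_{j\in B}g(r_{j+k+n'm})\,g(r_{j+k+nm}).$$

For $n>n'$, apply Proposition 8 with angle $\theta'$, initial index $j_0+k$, length $2L$, interval $B+k+n'm$ and gap $h=(n-n')m$. Step 2 gives (4). Condition (5) holds because $|u|/|B|\le Z^{-4}$ and $|u|L^2\ll R^{0.98}$. Each off-diagonal inner sum is therefore $O(\varepsilon|B|)$, and
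$$\sum_{j\in B}f(r_j)g(r_{j+k})\ll(N^{-1}+\varepsilon)^{1/2}|B|\ll\varepsilon^{1/3}|B|.$$
Since $N\varepsilon\ll\varepsilon^{1/3}$, we obtain (8) with $\sigma=\varepsilon^{1/3}\ll(\log(K/k))^{-1/24}$. This proves Theorem 2. ∎

## 6. The limiting interval exchanges

Suppose that $\tan\theta$ is irrational. For $r\in I$, consider the $z\in\mathbb Z^2$ with $r+\langle z,e^{i\theta}\rangle\in I$. Choose the one for which $\langle z,ie^{i\theta}\rangle$ is positive and least, and set
$$T_\theta r=r+\langle z,e^{i\theta}\rangle.$$
This is the strip model of [LW, §2.2], viewed as a dynamical system.

The map $T_\theta$ is the first return map, to the segment $Ie^{i\theta}$, of the irrational linear flow on $\mathbb R^2/\mathbb Z^2$ in direction $-ie^{i\theta}$. It is therefore an invertible, $\mu$-preserving, ergodic interval exchange without periodic points. Write $U_\theta F=F\circ T_\theta$, and let $L_0^2$ be the space of mean-zero functions in $L^2(\mu)$.

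Call $(r,\theta)$ *regular* if $\tan\theta$ is irrational and $r+\langle z,e^{i\theta}\rangle\ne\pm w/2$ for all $z\in\mathbb Z^2$. For each irrational slope this excludes only countably many $r$.

Suppose that $R\to\infty$ and that $(r_j,\theta_j)$ tends to a regular pair $(r,\theta)$. For every fixed $z\in\mathbb Z^2$,
$$|\lambda_j+z|-R\to r+\langle z,e^{i\theta}\rangle,\qquad R\arg(1+z/\lambda_j)\to\langle z,ie^{i\theta}\rangle.$$
Only boundedly many $z$ give points of the annulus within angle $O(1/R)$ of $\lambda_j$. It follows that
$$r_{j+h}\to T_\theta^hr\qquad\text{for each fixed }h\ge0.\tag{10}$$

**Lemma 9.** *Let $\varepsilon$ be sufficiently small, let $\theta\in\mathcal D(1/\varepsilon)$ and let $h\ge1$. Suppose that at least $\varepsilon^{-2}$ approximants of $\theta$ satisfy (4). Then $\int f\,U_\theta^hg\,d\mu\ll\varepsilon$ for all test functions $f,g$ with $\mu(g)=0$.*

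*Proof.* Keep $\theta,h,\varepsilon$ fixed and let $R\to\infty$. Let $B$ consist of the first $L=\lfloor R^{1/4}\rfloor$ indices with $\theta_j\ge\theta$. Condition (5) eventually holds, so Proposition 8 applies. By Lemma 5, the $r_j$ with $j\in B$ equidistribute in $I$. By (10), the average of $f(r_j)g(r_{j+h})$ over $B$ tends to $\int f\,U_\theta^hg\,d\mu$. ∎

The next lemma is of a known type; compare [ALR, Be]. We include a proof.

**Lemma 10.** *Let $\tan\theta$ be irrational. Let $b_n$ be primitive vectors with $|b_n|\to\infty$ and $|\theta-\arg b_n|\le|b_n|^{-2}$, and put $h_n=\lfloor w|b_n|\rfloor$. Along a subsequence, $U_\theta^{h_n}$ converges weakly to $p(U_\theta)$ for a nonzero Laurent polynomial $p$.*

*Proof.* Write $T=T_\theta$ and $U=U_\theta$. Put $\beta_n=\langle ib_n,e^{i\theta}\rangle=\beta_{b_n}(\theta)$, which tends to 0. If $r,r+\beta_n\in I$, then $r+\beta_n=T^{M_n(r)}r$, where $M_n(r)$ counts the $z\in\mathbb Z^2$ with
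$$r+\langle z,e^{i\theta}\rangle\in I,\qquad0<\langle z,ie^{i\theta}\rangle\le\langle ib_n,ie^{i\theta}\rangle.$$
Counting along the rows of $b_n$, as in Lemma 4, gives $|M_n(r)-h_n|\le C$ for a constant $C$.

Let $A_{n,l}$ be the set of these $r$ with $M_n(r)=h_n-l$. On this set, $U^{h_n}F(r)=(U^lF)(r+\beta_n)$. Translation is continuous in $L^2$, so for bounded $F$,
$$U^{h_n}F-\sum_{|l|\le C}1_{A_{n,l}}U^lF\to0\quad\text{in }L^2.$$
Pass to a subsequence along which each $1_{A_{n,l}}$ has a weak-$*$ limit $\varphi_l$. Then $\sum_l\varphi_l=1$, and $U^{h_n}\to\sum_l\varphi_lU^l$ weakly.

The limit commutes with $U$. Hence $\sum_l(\varphi_l\circ T-\varphi_l)\,F\circ T^{l+1}=0$ almost everywhere, for every monomial $F$. The points $T^{l+1}r$ are distinct, so Vandermonde's determinant gives $\varphi_l\circ T=\varphi_l$. By ergodicity, each $\varphi_l$ is constant. ∎

**Proposition 11.** *Fix $t\notin\frac\pi2\mathbb Z$. For almost every $\theta$, there are integers $h_n\to\infty$ and a nonzero Laurent polynomial $p$ such that, weakly on $L_0^2$,*
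$$U_\theta^{h_n}\to p(U_\theta)\qquad\text{and}\qquad U_{\theta+t}^{h_n}\to0.$$

*Proof.* Let $Z$ be an integer, large in terms of $t$ and $w$. Put $\varepsilon=(\log Z)^{-1/8}$, $H=Z^5$ and
$$\Lambda=\{u\in\mathbb Z^2:\ |u|\le Z^{1.1},\ \operatorname{dist}(e^{-it}u,\mathbb Z^2)<Z^{-1.2}\}.$$
If $\Lambda$ contained a basis, the vector $1$ would be an integer combination of that basis with coefficients at most $Z^{1.1}$ in size. Then $\operatorname{dist}(e^{-it},\mathbb Z^2)\le2Z^{-0.1}$, which is false for large $Z$. So Lemma 7 applies, with $(\kappa_1,\kappa_2)=(1,1.1)$.

Partition $\mathbb T$ into arcs of length $\asymp Z^{-3}$. The set of approximants of $\theta+t$ with length in $[Z,Z^{1.1}]$ changes at only $O(Z^{2.2})$ values of $\theta$. Apart from arcs of total length $o(1)$, each arc $J$ therefore has a set $\mathcal U$ of at least $c\varepsilon^{-3}$ vectors with the following properties. Every $u\in\mathcal U$ is an approximant of $\theta+t$ for all $\theta\in J$, and
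$$Z\le|u|\le Z^{1.1},\qquad u\notin\Lambda,\qquad\big\|w|u|\big\|\ge\varepsilon.$$

Fix such an arc. Let $\Sigma=\{z:H\le|z|\le2H,\ \arg z\in J\}$, which has area $|\Sigma|=\frac32H^2|J|\asymp Z^7$.

Let $u\in\mathcal U$. One coordinate of $e^{-it}u$ is at distance at least $Z^{-1.2}/2$ from $\mathbb Z$. Hence some integer multiple $v$ of $1$ or $i$ satisfies
$$|v|\ll Z^{1.2},\qquad\|\det(u,e^{it}v)\|\ge\tfrac14.$$
The set of lattice points $b\in\Sigma$ with $\|\det(u,e^{it}b)\|<\frac18$ is disjoint from its translate by $v$. It therefore has at most $\frac12|\Sigma|+O(Z^{1.2}H)$ elements.

By Möbius inversion, $\Sigma$ contains $\frac6{\pi^2}|\Sigma|+O(H\log H)$ primitive vectors. Since $6/\pi^2>0.6$, at least $|\Sigma|/10$ primitive $b\in\Sigma$ satisfy
$$\|\det(u,e^{it}b)\|\ge\tfrac18.\tag{11}$$
By double counting, at least $|\Sigma|/20$ primitive $b\in\Sigma$ satisfy (11) for at least $|\mathcal U|/20\ge\varepsilon^{-2}$ vectors $u\in\mathcal U$. Call these $b$ *good*.

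The arguments of distinct good vectors differ by at least $1/(4H^2)$. So the $\theta\in J$ within $1/(8H^2)$ of the argument of a good vector form a set of measure at least $c_0|J|$, where $c_0>0$ is absolute. Let $G_Z$ be the union of these sets over the arcs $J$.

Take $\theta\in G_Z$, let $b$ be the associated good vector, and put $h=\lfloor w|b|\rfloor$. Then $|\theta-\arg b|\le|b|^{-2}$. For $u\in\mathcal U$,
$$h\beta_u(\theta+t)/w=\det(u,e^{it}b)+O(1/|u|+|u|/H),$$
and $|u|\ge Z\ge\varepsilon^{-1}h^{1/8}$. Thus at least $\varepsilon^{-2}$ approximants of $\theta+t$ satisfy (4).

Every fixed arc $J_0$ satisfies $\liminf_Z|G_Z\cap J_0|\ge c_0|J_0|$. So the set of $\theta$ lying in infinitely many $G_Z$ has relative measure at least $c_0$ in every arc. By the Lebesgue density theorem, it has full measure.

For almost every $\theta$ in this set, we also have $\theta+t\in\mathcal D(1/\varepsilon)$ once $Z$ is large. Lemma 9 at $\theta+t$, together with the density of Lipschitz functions, gives the second limit. Lemma 10 at $\theta$ gives the first along a subsequence. ∎

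A *joining* of measure-preserving systems is a probability measure on the product space that has the given marginals and is invariant under the product map. Two systems are *disjoint* if the product measure is their only joining.

**Corollary 12.** *For almost every $\theta$, the map $T_\theta$ is weakly mixing and has singular spectrum. For each $t\notin\frac\pi2\mathbb Z$, the maps $T_\theta$ and $T_{\theta+t}$ are disjoint for almost every $\theta$.*

*Proof.* The second limit in Proposition 11 shows that $U_{\theta+t}$ has no eigenfunction in $L_0^2$. So weak mixing holds for almost every angle.

On the absolutely continuous subspace of $U_\theta$, the Riemann–Lebesgue lemma gives $U_\theta^{h_n}\to0$ weakly. Hence $p(U_\theta)$ vanishes on that subspace. Since $p$ has finitely many zeros, the subspace is trivial.

A joining $\nu$ of $T_\theta$ and $T_{\theta+t}$ defines a bounded operator $V$ on $L_0^2$ by
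$$\int VF\cdot\overline G\,d\mu=\int F(r)\overline{G(r')}\,d\nu(r,r').$$
It satisfies $VU_\theta=U_{\theta+t}V$. Taking weak limits along $h_n$ gives $Vp(U_\theta)=0$. Since $U_\theta$ has no eigenvalues on $L_0^2$, the normal operator $p(U_\theta)$ is injective and has dense range. So $V=0$, and $\nu=\mu\times\mu$. ∎

## 7. Proof of Theorem 1

We use the following result. This formulation is also recorded in [GHSY, Theorem 2.3].

**Host's theorem** [Ho]. *Let $T_1,\dots,T_d$ be weakly mixing invertible measure-preserving transformations of standard probability spaces, each with spectral type singular with respect to Lebesgue measure. Then every pairwise independent joining of $T_1,\dots,T_d$ is the product measure.*

It suffices to identify all subsequential limits. Pass to a subsequence along which $2\pi k_s/K\to t_s$ in $\mathbb T$ for each $s$, and along which the law of $(\theta_j,r_{j+k_1},\dots,r_{j+k_d})$ converges to a measure $\nu$ on $\mathbb T\times\bar I^d$. The first marginal is uniform, so we may disintegrate
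$$\nu=\int_{\mathbb T}\delta_\theta\times\nu_\theta\,\frac{d\theta}{2\pi}.$$

By (3), $\theta_{j+k_s}=\theta_j+t_s+o(1)$ in $\mathbb T$. Since $(r_j,\theta_j)$ equidistributes, every marginal of $\nu_\theta$ equals $\mu$ for almost every $\theta$. In particular, at $\nu$-almost every point $(\theta,r^{(1)},\dots,r^{(d)})$, all the pairs $(r^{(s)},\theta+t_s)$ are regular.

The law of $j$ modulo $K$ is invariant under $j\mapsto j+1$. By (10), $\nu$ is therefore invariant under
$$(\theta,r^{(1)},\dots,r^{(d)})\mapsto(\theta,\,T_{\theta+t_1}r^{(1)},\dots,T_{\theta+t_d}r^{(d)}).$$
So, for almost every $\theta$, the measure $\nu_\theta$ is a joining of $T_{\theta+t_1},\dots,T_{\theta+t_d}$. We check that it is pairwise independent. Fix $s\ne s'$.

If $t_s-t_{s'}\notin\frac\pi2\mathbb Z$, the two coordinates are independent by the disjointness in Corollary 12.

Suppose instead that $t_s-t_{s'}\in\frac\pi2\mathbb Z$. After passing to a further subsequence and possibly exchanging $s$ and $s'$, we have
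$$k_{s'}-k_s\equiv k\pmod{K/4},\qquad0\le k\le K/8.$$
Here $k=o(K)$, and $k\to\infty$ by (2). Also $r_{j+k_{s'}}=r_{j+k_s+k}$. Let $\chi$ be Lipschitz on $\mathbb T$, and let $f,g$ be Lipschitz on $I$ with $\mu(g)=0$. Theorem 2, applied to constant multiples of $\chi(\theta-t_s)f(r)$ and $g(r)$, gives
$$\int\chi(\theta)f(r^{(s)})g(r^{(s')})\,d\nu=0.$$
Letting $\chi,f,g$ range over countable dense families, we see that the two coordinates are independent under $\nu_\theta$ for almost every $\theta$.

By Corollary 12, for almost every $\theta$ all the maps $T_{\theta+t_s}$ are weakly mixing with singular spectrum. Host's theorem gives $\nu_\theta=\mu^{\otimes d}$. Hence $\nu$ is the uniform measure on $\mathbb T\times I^d$. ∎

## References

[ALR] E. H. El Abdalaoui, M. Lemańczyk and T. de la Rue, *On spectral disjointness of powers for rank-one transformations and Möbius orthogonality*, J. Funct. Anal. 266 (2014), 284–317.

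[Be] P. Berk, *On disjointness of 3-IETs from mixing and lightly mixing systems*, arXiv:2610.16657.

[BK] M. Bordignon and P. Kurlberg, *Area correlations related to lattice points in discs*, arXiv:2607.13659.

[Ch] J. Chaika, *Every ergodic transformation is disjoint from almost every interval exchange transformation*, Ann. of Math. 175 (2012), 237–253.

[GHSY] Y. Gutman, W. Huang, S. Shao and X. Ye, *Almost sure convergence of the multiple ergodic average for certain weakly mixing systems*, arXiv:1612.02873.

[Ho] B. Host, *Mixing of all orders and pairwise independent joinings of systems with singular spectrum*, Israel J. Math. 76 (1991), 289–298.

[Kh] A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.

[KS] A. B. Katok and A. M. Stepin, *Approximations in ergodic theory*, Russian Math. Surveys 22 (1967), no. 5, 77–102.

[LW] S. Lester and I. Wigman, *Around the Gauss circle problem: Hardy's conjecture and the distribution of lattice points near circles*, J. London Math. Soc. (2) 110 (2024), e12977. Numbering follows arXiv:2305.03549.
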